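\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Hol}{\mathrm{Holant}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{\bf A Short Proof of the Holant* Dichotomy\\
for a Ternary Function on Domain Size 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Lu and Xia determined the complexity of $\Hol^*(\F)$ for every
complex-valued symmetric function $\F$ of arity 3 on a domain of size 3.
We give a short proof of their dichotomy theorem. Attaching a unary
function to $\F$ produces a $3\times3$ matrix, called a slice. If the
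slices have no common eigenvector, we show that every $3\times3$ matrix is
a product of slices, so every binary function is realized by a path.
Hardness then follows directly from counting independent sets. A common
eigenvector either gives a polynomial time algorithm or reduces the domain
size to 2, where the same argument applies. The proof uses no interpolation
and no earlier dichotomy theorem, and the hardness holds on planar graphs.
\end{abstract}

\section{Introduction}

Many counting problems ask for a sum of products of local weights on a
graph. In Graph Homomorphisms and counting CSP, a variable may occur in any
number of constraints, and complete complexity classifications are known on
all finite domains~\cite{CCL,CC}. In Holant problems~\cite{CLX09} the
variables are the edges of the graph and the constraints sit at the
vertices. This framework also expresses problems such as counting perfect
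matchings, and much less is known about it beyond the Boolean domain. The
variant in which all unary functions are available is called Holant$^*$.

On the Boolean domain, Cai, Lu and Xia classified Holant$^*$ problems, first
for symmetric functions~\cite{CLX09} and then in general~\cite{CLX11}.
They went on to prove the first Holant dichotomy on a larger
domain~\cite{CLX13}: for a symmetric ternary function $\F$ on domain size 3,
$\Hol^*(\F)$ is in polynomial time if $\F$ has one of three explicit forms,
and is \#P-hard otherwise. Their hardness proof interpolates an equality
function on two of the three domain elements. It then runs through the
possible restrictions of $\F$ to these two elements, with different gadgets
for the many subcases, and appeals to both Boolean dichotomies.

Later work has widened the classification. Liu, Fan and Cai~\cite{LFC}
treated a real ternary function on domain size 3 and a 0-1 valued one on
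domain size 4. Cai and Ihm classified sets of symmetric functions on domain
size 3, first with real values~\cite{CI25} and then with complex
values~\cite{CI26}, taking the theorem of~\cite{CLX13} as a starting point.
Li~\cite{Li} settled the case of a real ternary function on domain size 4.
We know of no second proof of the complex-valued theorem of~\cite{CLX13}.

In this paper we prove that theorem in full by a short argument. The only
hardness result we assume is that of counting independent sets in 3-regular
planar graphs. Apart from this we use linear algebra and basic facts about
polynomials, all listed in Section~\ref{sec:prelim}.

Let $L_x$ be the matrix obtained by attaching the unary function $x$ to
$\F$. We call it a \emph{slice}. The main step is the following statement,
which is part of Theorem~\ref{thm:product}.
\begin{quote}
\emph{On domain size 3, if the slices have no common eigenvector, then
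every matrix is a product of slices.}
\end{quote}
Once every binary function is available, there is no need to search for
gadgets. If there is a common eigenvector and it is isotropic, then $\F$
has exactly the third and most intricate tractable form of~\cite{CLX13}.
If it is not isotropic, it splits off and leaves a function on domain size
2. We prove the main step for domain sizes 2 and 3 together. On domain size
2 it has one exception, which accounts for the second tractable form.

The closest earlier work is that of Li~\cite{Li}. For a \emph{real}
function on domain size at most 4, Li studies the Zariski closure of the
group generated by the invertible slices, and shows that, up to explicit
exceptions, either the function splits or this closure is the general linear
group. We use the same kind of alternative, and the same identity
$L_xy=L_yx$. Li's argument uses positive definiteness, which fails over
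$\mathbb{C}$ and rules out the isotropic case. It also relies on
Wedderburn's theorem, the classification of small representations of
semisimple Lie algebras, interpolation, and the Boolean dichotomy. None of
these is needed here.

Several other ideas have precedents. Factoring all matrices by computing the
differential of a product map is a standard method for algebraic
groups~\cite{Borel}; Ye and Lim~\cite{YL} used it for products of Toeplitz
matrices. Backens and Goldberg~\cite{BG} showed, on the Boolean domain, that
unary functions make the hard cases universal for gadget constructions.
Our algorithms for the first two forms are the propagation algorithms
of~\cite{CLX13}. For the third form we work in the basis that Cai and
Ihm~\cite{CI26} used to simplify the original algorithm.

\section{Preliminary}\label{sec:prelim}

\subsection{Definitions}

A \emph{signature} of arity $k$ on the domain $[n]$ is a function
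$[n]^k\to\mathbb{C}$. As in~\cite{CLX13}, its values are algebraic numbers.
We write $\K$ for the field of algebraic numbers and work over $\K$
throughout. A \emph{signature grid} is a graph, possibly with loops and
parallel edges, in which each vertex $v$ carries a signature $\F_v$ whose
inputs are the half-edges at $v$. Its value is
\[
 \sum_{\sigma:E\to[n]}\ \prod_{v}\F_v(\sigma|_{E(v)}).
\]
The problem $\Hol^*(\F)$ is to compute this value when every vertex carries
$\F$ or a unary signature. Our algorithms allow unary signatures over any
fixed number field. Our hardness proofs use only a finite set of unary
signatures, depending on $\F$.

A \emph{gadget} is a signature grid with dangling edges. Summing over its
internal edges defines a signature on the dangling ones, which the gadget
\emph{realizes}.

\subsection{Notations}

Let $V=\K^n$, with standard basis $e_1,\dots,e_n$ and bilinear form
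$\ip{x}{y}=x\T y$. A vector $x$ is \emph{isotropic} if $\ip xx=0$. We
identify unary signatures with vectors, binary signatures with matrices, and
in general signatures with multilinear forms on $V$. Thus $u^{\otimes3}$ is
the form $\ip ux\ip uy\ip uz$. We write $M_n$ for the space of $n\times n$
matrices, and $[X,Y]=XY-YX$.

Let $\F$ be a symmetric ternary signature. Its \emph{slice} at $x\in V$ is
the matrix $L_x$ defined by $y\T L_xz=\F(x,y,z)$. It is symmetric, it is
linear in $x$, and
\begin{equation}\label{eq:comm}
 L_xy=L_yx .
\end{equation}
Attaching the unary signature $x$ to $\F$ realizes $L_x$. A path of such
gadgets realizes any product $L_{x_1}\cdots L_{x_k}$.

A \emph{common eigenvector} of a set of matrices is a nonzero vector that
each of them maps to a multiple of itself, possibly zero.

\begin{fact}\label{fact:plane}
If a set of $3\times3$ matrices is closed under transposition and preserves
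a plane, then it has a common eigenvector.
\end{fact}

Indeed, the set preserves the line orthogonal to that plane.

\subsection{Holographic Reduction}

We need Valiant's holographic reductions~\cite{Valiant} only in the
following form, which is immediate from multilinearity.

\begin{fact}\label{fact:holo}
Let $(b_i)$ be a finite family of vectors. On each edge $\epsilon$ of a
signature grid, insert the binary signature
$\sum_{i,j}m^{\epsilon}_{ij}\,b_ib_j\T$. The value of the resulting grid is
\[
 \sum_{\tau}\ \prod_{\epsilon=(h,h')}m^{\epsilon}_{\tau(h)\tau(h')}\
 \prod_v\F_v\bigl(b_{\tau(h)}: h\text{ a half-edge at }v\bigr),
\]
where $\tau$ ranges over all labelings of the half-edges by indices.
\end{fact}

Inserting the identity matrix $I$ changes nothing. Since
$I=\sum_ib_ib_i\T$ for every orthonormal basis, an orthonormal change of
coordinates does not change the problem $\Hol^*(\F)$.

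\subsection{Known Theorems}

We quote two results. The first is stated in~\cite{XZ} for vertex covers,
which are the complements of independent sets.

\begin{theorem}[Xia and Zhao~\cite{XZ}]\label{thm:IS}
Counting the independent sets of a 3-regular planar graph is \#P-hard.
\end{theorem}

The second combines the Jacobian criterion with Chevalley's theorem on
images; see~\cite[Chapter AG, \S10 and \S17]{Borel}.

\begin{theorem}\label{thm:image}
If the differential of a polynomial map $\mu:\K^r\to\K^s$ is surjective at
some point, then there is a nonzero polynomial $\phi$ such that the image of
$\mu$ contains every point at which $\phi$ is nonzero.
\end{theorem}

\subsection{Polynomial Argument}

Finitely many nonzero polynomials are simultaneously nonzero at some point.
Following~\cite{CLX13}, we call this \emph{the polynomial argument}. We also
use the next fact.

\begin{fact}\label{fact:taylor}
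Let $R(t)$ be a matrix of rational functions defined at $t=0$. If $R(t)$
lies in a subspace $\cS\subseteq M_n$ for all but finitely many $t$, then
all Taylor coefficients of $R$ at $0$ lie in $\cS$.
\end{fact}

Indeed, a linear functional vanishing on $\cS$ takes $R(t)$ to a rational
function with infinitely many zeros.

\section{Statement of the Dichotomy Theorem}

\begin{theorem}[Cai, Lu and Xia~\cite{CLX13}]\label{thm:main}
Let $\F$ be a complex-valued symmetric ternary signature on domain size 3.
If $\F$ has one of the following forms, then $\Hol^*(\F)$ is computable in
polynomial time. Otherwise it is \#P-hard.
\begin{enumerate}
\item $\F=\alpha^{\otimes3}+\beta^{\otimes3}+\gamma^{\otimes3}$, where
$\alpha,\beta,\gamma$ are pairwise orthogonal.
\item $\F=\alpha^{\otimes3}+\beta_1^{\otimes3}+\beta_2^{\otimes3}$, where
$\beta_1$ and $\beta_2$ are isotropic and orthogonal to $\alpha$.
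\item $\F=\F_\beta+\beta\otimes\beta\otimes\gamma
+\beta\otimes\gamma\otimes\beta+\gamma\otimes\beta\otimes\beta$, where
$\beta\ne0$ is isotropic, $\gamma$ is arbitrary, and
$\F_\beta(\beta,\cdot,\cdot)=0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:} 1. Any of the vectors may be zero, except $\beta$ in
form 3.\\
2. The three forms are invariant under orthonormal changes of
coordinates.\\
3. Each form asserts that a system of polynomial equations over $\K$ is
solvable (express $\beta\neq0$ as $\ip\beta\delta=1$). By the
Nullstellensatz it does not matter whether the vectors are taken over
$\mathbb{C}$ or over $\K$.\\
4. Our reduction makes a single oracle call, on a planar graph.

\subsection{Tractable Cases and Common Eigenvectors}

The following lemma holds for every domain size $n$.

\begin{lemma}\label{lem:eigen}
A vector $\beta\neq0$ is a common eigenvector of the slices if and only if
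$L_\beta=c\beta\beta\T$ for some $c\in\K$. Moreover:
\begin{enumerate}
\item[(a)] $\F$ has form 3 if and only if the slices have an isotropic
common eigenvector.
\item[(b)] If the slices have a non-isotropic common eigenvector, then in
suitable orthonormal coordinates $\F=\F'+c\,e_n^{\otimes3}$, where $\F'$ is
supported on the domain $[n-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:comm}, $\beta$ is a common eigenvector exactly when the image
of $L_\beta$ lies in $\K\beta$. As $L_\beta$ is symmetric, this means that
$L_\beta=c\beta\beta\T$.

(a) Form 3 gives $L_\beta=\ip\beta\gamma\beta\beta\T$. Conversely, suppose
$\beta\neq0$ is isotropic and $L_\beta=c\beta\beta\T$. Choose $\gamma$ with
$\ip\beta\gamma=c$, and let the equation in form 3 define $\F_\beta$. Then
$\F_\beta(\beta,\cdot,\cdot)=0$.

(b) Scale the eigenvector so that $\ip\beta\beta=1$, and take it as the last
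vector $e_n$ of an orthonormal basis. Then $\F'=\F-c\,e_n^{\otimes3}$
satisfies $\F'(e_n,\cdot,\cdot)=0$.
\end{proof}

\section{Tractability}\label{sec:easy}

Consider $\F=(1,1,0)^{\otimes3}+(1,-1,0)^{\otimes3}+(0,0,1)^{\otimes3}$ on a
connected 3-regular graph with $m$ edges. Choose one of the three summands
at each vertex. An edge whose ends choose differently contributes $0$, so
only three choices survive, and the value is $2^m+2^m+1$.

All three forms behave in this way. We may assume that the grid is connected
and has a ternary vertex. We expand its value as a sum of products, and show
that all but at most three explicitly known terms vanish.

\medskip\noindent{\bf Forms 1 and 2.}
Write $\F=v_1^{\otimes3}+v_2^{\otimes3}+v_3^{\otimes3}$. In either form, for
each $i$ there is an index $i'$ such that $\ip{v_i}{v_j}=0$ for all
$j\ne i'$. Expand by choosing one summand at each ternary vertex. Each term
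is a product of inner products, one for each edge. In a nonzero term, if a
vertex chooses $i$ then its ternary neighbors choose $i'$. The ternary
vertices induce a connected graph, so the choice at one of them determines
the term.

\medskip\noindent{\bf Form 3.}
Here $L_\beta=c\beta\beta\T$ with $\beta\neq0$ isotropic. Choose $\delta$
with $\ip\beta\delta=1$. Let $b_1=\beta$ and
$b_{-1}=\delta-\frac12\ip\delta\delta\beta$, and let $b_0$ be orthogonal to
both with $\ip{b_0}{b_0}=1$. Then $\ip{b_i}{b_j}$ is $1$ if $i+j=0$ and is
$0$ otherwise. Hence
\[
 I=b_1b_{-1}\T+b_0b_0\T+b_{-1}b_1\T .
\]

Repeatedly absorb a vertex of degree 1 into its neighbor. This evaluates
pendant trees, so the numbers that arise have polynomial length. We end
either with the answer, or with a connected grid in which each vertex has
degree 3 and carries $\F$, or has degree 2 and carries a slice. By
Fact~\ref{fact:holo}, its value is a sum over labelings of the half-edges by
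$-1,0,1$ in which the two halves of each edge have opposite labels.

Consider a nonzero term. Since $\F(b_1,y,z)=c\ip{b_1}y\ip{b_1}z$, a label
$1$ at a vertex forces all other labels at that vertex to be $-1$. So the
labels at each vertex have sum at most $0$. The sum of all labels is $0$,
hence the sum at each vertex is exactly $0$. The labels at a vertex are
therefore $(0,0,0)$, or $(0,0)$, or $1$ and $-1$. In each case any one of
them determines the others. By connectivity, the label of a single half-edge
determines the term.

\section{\#P-hardness}\label{sec:hard}

In this section the domain size $n$ is 2 or 3.

\begin{definition}
A symmetric ternary signature $\F$ is \emph{rich} if its slices have no
common eigenvector and, in case $n=2$, it is not of the form
$\beta_1^{\otimes3}+\beta_2^{\otimes3}$ with $\beta_1,\beta_2$ isotropic.
\end{definition}

\begin{theorem}\label{thm:product}
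If $\F$ is rich, then every $n\times n$ matrix is a product of slices.
\end{theorem}

The proof occupies Sections~\ref{sec:rank}--\ref{sec:all}, where $\F$ is
assumed to be rich. We first find an invertible slice. We then show that the
first-order variations of products of invertible slices span all matrices,
and apply Theorem~\ref{thm:image}. Section~\ref{sec:reduction} deduces
\#P-hardness.

\subsection{Realize Binary Functions of Rank $n-1$ and $n$}\label{sec:rank}

A slice of rank 2 is also the first step in~\cite{CLX13}. The existence of
an invertible slice is a small case of the theorem of Gordan and Noether on
vanishing Hessians~\cite{GN}. We prove both directly.

\begin{lemma}\label{lem:rank}
There are a slice $L_p$ of rank $n-1$ and a slice $L_q$ of rank $n$.
\end{lemma}

\begin{proof}
If $x\ne0$ then $L_x\ne0$, by Lemma~\ref{lem:eigen}. Suppose $x$ and $y$ are
independent and $L_x,L_y$ both have rank 1. Then $L_x=uu\T$ and $L_y=vv\T$
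with $u,v$ independent, so $L_{x+y}$ has rank 2.

The homogeneous polynomial $\det L_x$ has a nonzero root in every plane. For
$n=2$, a nonzero root gives rank 1, and one of
$L_{e_1},L_{e_2},L_{e_1+e_2}$ has rank 2. For $n=3$ there are two
independent roots $x,y$, and one of $L_x,L_y,L_{x+y}$ has rank 2.

It remains to exclude that $n=3$ and $\det L_x$ is identically zero. Assume
this, and call $p$ \emph{good} if $L_p$ has rank 2 and $\F(p,p,p)\ne0$. By
the polynomial argument there are good vectors outside any given plane.

Let $p$ be good and let $k$ span $\ker L_p$. The adjugate of $L_p$ is
$\lambda kk\T$ with $\lambda\ne0$, so the coefficient of $t$ in
$\det(L_p+tL_x)$ is $\lambda\F(k,k,x)$. This vanishes for all $x$, so
$L_kk=0$. Also $L_kp=L_pk=0$. The vectors $k$ and $p$ are independent,
because $\F(k,k,k)=0\neq\F(p,p,p)$. Thus $L_k$ has rank 1 and its kernel is
the plane $\spn(k,p)$.

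Take a good $p'$ outside this plane, and define $k'$ in the same way. The
symmetric rank 1 matrices $L_k$ and $L_{k'}$ have different kernels. So
$k,k'$ are independent, and the two images are different lines. The vector
$L_kk'=L_{k'}k$ lies on both lines, hence is zero. Then both kernels equal
$\spn(k,k')$, a contradiction.
\end{proof}

We keep $p$ and $q$ fixed until the end of Section~\ref{sec:all}.

\subsection{A Spanning Lemma}\label{sec:span}

Let $\Gamma$ be the set of products of invertible slices, including the
empty product $I$. A \emph{generator} is a matrix
\[
 g\,L_xL_y^{-1}\,g^{-1},\qquad g\in\Gamma,\quad x,y\in V,\quad \det L_y\ne0 .
\]
Let $\cS$ be the linear span of the generators. For $g\in\Gamma$ we have
$g\cS g^{-1}\subseteq\cS$, and comparing dimensions gives
\begin{equation}\label{eq:conj}
 g\cS g^{-1}=\cS=g^{-1}\cS g .
\end{equation}
Our goal is to show that $\cS=M_n$.

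\begin{lemma}\label{lem:closed}
The space $\cS$ is closed under transposition and commutators. It contains
every polynomial in a generator, and in particular it contains $I$.
\end{lemma}

\begin{proof}
Let $X=L_xL_y^{-1}$. The transpose of $gXg^{-1}$ is $h^{-1}Xh$ with
$h=L_yg\T\in\Gamma$, and this lies in $\cS$ by~\eqref{eq:conj}.

For all but finitely many $t$ the slice $L_{y-tx}$ is invertible, and
$I-tX=L_{y-tx}L_y^{-1}$. For these $t$ and any $Y\in\cS$,
\[
 (I-tX)^{-1}=L_yL_{y-tx}^{-1}\in\cS,\qquad (I-tX)\,Y\,(I-tX)^{-1}\in\cS ,
\]
the latter by~\eqref{eq:conj}. Fact~\ref{fact:taylor} gives $X^j\in\cS$ for
all $j\ge0$, and $[Y,X]\in\cS$. By~\eqref{eq:conj} the same holds for every
generator $gXg^{-1}$ in place of $X$. Closure under commutators follows by
linearity.
\end{proof}

\begin{lemma}\label{lem:noeigen}
The matrices in $\cS$ have no common eigenvector.
\end{lemma}

\begin{proof}
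Suppose $u_0$ is one. By~\eqref{eq:conj}, so is each $u_j=L_q^{\,j}u_0$.
Therefore, for all $x$,
\begin{equation}\label{eq:shift}
 L_xu_j=(L_xL_q^{-1})\,u_{j+1}\in\K u_{j+1}.
\end{equation}
If $u_i,u_j$ are independent, then so are $u_{i+1},u_{j+1}$.
By~\eqref{eq:shift}, the vector $L_{u_i}u_j=L_{u_j}u_i$ is a multiple of
both of these. Hence
\begin{equation}\label{eq:orth}
 L_{u_i}u_j=0\quad\text{and}\quad\ip{u_{i+1}}{u_j}=\F(q,u_i,u_j)=0
 \qquad\text{whenever $u_i,u_j$ are independent.}
\end{equation}

The vectors $u_0,u_1$ are independent, since otherwise~\eqref{eq:shift}
makes $u_0$ a common eigenvector of the slices. So $u_1,u_2$ are independent
too, and~\eqref{eq:orth} gives $\ip{u_1}{u_1}=\ip{u_2}{u_2}=0$. If $u_0,u_2$
were independent, we would also have $\ip{u_1}{u_2}=0$. The plane
$\spn(u_1,u_2)$ would then lie in its own orthogonal complement, which has
dimension $n-2\le1$. Thus $u_2\in\K u_0$, and by~\eqref{eq:shift} all slices
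preserve the plane $\spn(u_0,u_1)$.

For $n=3$, Fact~\ref{fact:plane} shows that $\F$ is not rich. For $n=2$, the
vectors $u_0,u_1$ form a basis of isotropic vectors, and
$\F(u_0,u_1,\cdot)=0$ by~\eqref{eq:orth}. Comparing values on this basis
shows that $\F$ is a linear combination of $u_0^{\otimes3}$ and
$u_1^{\otimes3}$. The coefficients can be absorbed into the vectors, so again
$\F$ is not rich.
\end{proof}

\begin{lemma}\label{lem:transitive}
For every $a\ne0$, the subspace $\cS a=\{Ya: Y\in\cS\}$ equals $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noeigen}, some generator $X$ has $Xa\notin\K a$. So
$\cS a$ contains the plane $\Pi=\spn(a,Xa)$. Suppose $\cS a\neq V$. Then
$n=3$ and $\cS a=\Pi$. Since $X^2\in\cS$, we have $X\Pi\subseteq\Pi$. For
every $Y\in\cS$ we now get
\[
 Ya\in\Pi,\qquad Y(Xa)=X(Ya)+[Y,X]a\in\Pi .
\]
Thus $\cS$ preserves $\Pi$, contrary to Fact~\ref{fact:plane} and
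Lemma~\ref{lem:noeigen}.
\end{proof}

\begin{lemma}\label{lem:span}
$\cS=M_n$.
\end{lemma}

\begin{proof}
We first find in $\cS$ a matrix of rank 1 with nonzero trace. Consider the
generator $X=L_pL_q^{-1}$, of rank $n-1$. If $X$ has a simple eigenvalue,
take the corresponding spectral projection, which is a polynomial in $X$.

Otherwise, as $n\le3$, the matrix $X$ has only one eigenvalue, namely $0$.
Its rank shows that it is a single Jordan block. Write matrices in a basis
where $X$ has ones just above the diagonal and zeros elsewhere. By
Lemma~\ref{lem:transitive}, some $Y\in\cS$ has bottom left entry $1$.
Multiplying out, for $n=2$ and $n=3$ respectively,
\[
 I+[X,Y]=\begin{bmatrix}2&*\\0&0\end{bmatrix},\qquad
 I-[X,[X,Y]]=\begin{bmatrix}0&r&*\\0&3&s\\0&0&0\end{bmatrix}
\]
for some $r,s$. The first matrix is as required. In the second, add a
multiple of $X^2$ to make the top right entry $rs/3$. The result has rank 1
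and trace 3.

After scaling, $\cS$ contains $P=uv\T$ with $v\T u=1$, so that $P^2=P$. For
every $Y\in\cS$,
\[
 YP=\tfrac12\bigl([[Y,P],P]+[Y,P]\bigr)+(v\T Yu)P\in\cS,
 \qquad PY=YP-[Y,P]\in\cS .
\]
Here $YP=(Yu)v\T$ and $PY=u(Y\T v)\T$. By Lemma~\ref{lem:transitive} and
closure under transposition, $\cS$ contains $zv\T$ and $uw\T$ for all
$z,w\in V$. Hence it contains
\[
 zw\T=[zv\T,uw\T]+(w\T z)P .
\]
These matrices span $M_n$.
\end{proof}

\subsection{Realize Every Binary Function}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\mu_k(x_1,\dots,x_k)=L_{x_1}\cdots L_{x_k}$. Consider a sequence
$w=(x_1,\dots,x_k)$ whose slices are all invertible, and put
$g_i=L_{x_1}\cdots L_{x_i}$, with $g_0=I$. By the product rule, the image of
the differential of $\mu_k$ at $w$ is $D(w)\,g_k$, where
\[
 D(w)=\spn\bigl\{\,g_{i-1}L_xL_{x_i}^{-1}g_{i-1}^{-1}\ :\
 x\in V,\ 1\le i\le k\,\bigr\}.
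\]
Suppose $D(w)\ne M_n$. By Lemma~\ref{lem:span}, the conjugates of the
generators by $g_k$ span $M_n$. So one of them, say
$(g_kg)L_xL_y^{-1}(g_kg)^{-1}$, is not in $D(w)$. Append to $w$ the vectors
that give the factors of $g$, followed by $y$. The new space contains both
$D(w)$ and this matrix. Starting from $w=(q)$, after at most $n^2$ such
steps we reach $D(w)=M_n$.

By Theorem~\ref{thm:image}, there is then a nonzero polynomial $\phi$ such
that every matrix $B$ with $\phi(B)\ne0$ is a product of slices. Let $A$ be
invertible. The map $B\mapsto B^{-1}A$ permutes the invertible matrices, so
$\phi(B^{-1}A)$ is a nonzero rational function of $B$. By the polynomial
argument, some invertible $B$ has $\phi(B)\ne0$ and $\phi(B^{-1}A)\ne0$.
Hence $A=B\cdot B^{-1}A$ is a product of slices.

Every matrix of rank $n-1$ equals $AL_pA'$ with $A,A'$ invertible. Every
singular matrix equals $AJA'$ with $A,A'$ invertible and $J$ a singular 0-1
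diagonal matrix, and $J$ is a product of diagonal matrices of rank $n-1$.
So singular matrices are products of slices as well.
\end{proof}

\subsection{Reduction From Independent Sets}\label{sec:reduction}

For a symmetric ternary signature $\mathbf{H}$ and vectors $a,b$, write
\[
 \mathbf{H}|_{a,b}=[\mathbf{H}(a,a,a),\ \mathbf{H}(a,a,b),\
 \mathbf{H}(a,b,b),\ \mathbf{H}(b,b,b)].
\]
The triangle in the next proof is a familiar gadget from the Boolean domain;
see for instance~\cite{Backens}.

\begin{lemma}\label{lem:hard}
If $\F$ is rich, then $\Hol^*(\F)$ is \#P-hard. If $\F$ is rich and $n=2$,
then $\Hol^*(\F+c\,e_3^{\otimes3})$, on domain size 3, is also \#P-hard for
every $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank} and the polynomial argument, choose $y$ with $L_y$
invertible and $\F(y,y,y)\ne0$. The bilinear form $\F(y,\cdot,\cdot)$ is
nondegenerate and $y$ is not isotropic for it. So there is an $x$ with
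$\F(y,y,x)=0$ and $\F(y,x,x)\ne0$. The cubic
\[
 \F(x+ty,x+ty,x+ty)=\F(y,y,y)\,t^3+3\F(y,x,x)\,t+\F(x,x,x)
\]
has no quadratic term and a nonzero linear term. It therefore has no triple
root, and so has a simple root $t_0$. Put $a=x+t_0y$. Then $\F(a,a,a)=0$ and
$\F(a,a,y)\ne0$. Let $b'=y/\F(a,a,y)$ and $b=b'-\frac12\F(a,b',b')\,a$. Then
\[
 \F|_{a,b}=[0,1,0,d]\quad\text{for some }d .
\]

By Theorem~\ref{thm:product} we can insert any matrix on an edge. If
$d\neq0$, let $\mathbf{H}=\F$. If $d=0$, let $\mathbf{H}$ be realized by a
triangle with $\F$ at its corners and $aa\T+bb\T$ on its three sides. By
Fact~\ref{fact:holo}, the value of the triangle on inputs from $\{a,b\}$ is
the number of matchings of the triangle that cover exactly the corners with
input $a$. Thus $\mathbf{H}|_{a,b}=[0,1,0,1]$. In both cases $\mathbf{H}$ is
symmetric and $\mathbf{H}|_{a,b}=[0,1,0,s^2]$ for some $s\ne0$. For
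$u=b+sa$ and $v=b-sa$, expansion gives
\[
 \mathbf{H}|_{u,v}=4s^2\,[1,0,0,1].
\]

Given a 3-regular planar graph with $N$ vertices, put $\mathbf{H}$ at every
vertex and $uu\T+uv\T+vu\T$ on every edge, and apply Fact~\ref{fact:holo}.
In a nonzero term, each vertex has the same label $u$ or $v$ on its three
half-edges, and no two adjacent vertices both have label $v$. So the value
is $(4s^2)^N$ times the number of independent sets. All gadgets are fixed
and planar, and Theorem~\ref{thm:IS} proves the first claim.

For the second claim, the slice of $\F+c\,e_3^{\otimes3}$ at a vector
$x\in\spn(e_1,e_2)$ is $L_x$ padded by a zero row and column. We can thus
realize the two edge matrices above, padded in the same way. Since
$\F+c\,e_3^{\otimes3}$ agrees with $\F$ on $\spn(e_1,e_2)$, the same
reduction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithms are in Section~\ref{sec:easy}. Suppose $\F$ has none of the
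three forms. If its slices have no common eigenvector, then $\F$ is rich and
Lemma~\ref{lem:hard} applies.

Otherwise, by Lemma~\ref{lem:eigen}, every common eigenvector is
non-isotropic, and we may assume $\F=\F'+c\,e_3^{\otimes3}$ with $\F'$ on
domain size 2. A common eigenvector of the slices of $\F'$ would also be one
for $\F$, hence non-isotropic. Lemma~\ref{lem:eigen}(b) would then split
$\F'$, and $\F$ would have form 1. If $\F'$ were
$\beta_1^{\otimes3}+\beta_2^{\otimes3}$ with $\beta_1,\beta_2$ isotropic,
then $\F$ would have form 2. So $\F'$ is rich, and $\Hol^*(\F)$ is \#P-hard
by the second claim of Lemma~\ref{lem:hard}.
\end{proof}

\end{document}
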